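# Negative energy without blow up for critical gKdV systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the systems $u_t+(u_{xx}+\nabla F(u))_x=0$, where $u$ is vector valued and $F$ is homogeneous of degree six. They have the scaling and the conservation laws of the $L^2$ critical gKdV equation. We show that, in contrast with Schrödinger systems, negative energy does not force blow up. On $\mathbb C^3$ there are polynomials $F$, arbitrarily close to $|u|^6/6$, for which the system has a smooth, exponentially localized solution of negative energy that is periodic in time in a moving frame. With smooth non-polynomial potentials, such solutions exist just above the ground state mass and for all supercritical powers. For such potentials we also disprove scattering below the ground state and scattering in the defocusing case. The negative energy problem for the scalar equation remains open.

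## 1. Introduction

### 1.1. Setting of the problem

We consider the systems of generalized Korteweg–de Vries type
$$
u_t+\big(u_{xx}+\nabla F(u)\big)_x=0,\qquad u(t,x)\in\mathbb C^N .\tag{1.1}
$$
Here $\mathbb C^N$ is viewed as a real Euclidean space, with $\langle v,w\rangle=\operatorname{Re}\sum v_k\overline{w_k}$. The potential $F$ is real valued, smooth away from the origin and positively homogeneous of degree $p+1$, where $p\ge5$. The flow preserves $\int u$, the mass and the energy
$$
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|u_x|^2-\int F(u).
$$
The case $p=5$ is $L^2$ critical: the mass is then invariant under the symmetry $u\mapsto\lambda^{1/2}u(\lambda^3t,\lambda x)$. For $F(v)=|v|^6/6$, the solutions with values in a real line through the origin are those of the critical gKdV equation
$$
u_t+(u_{xx}+u^5)_x=0,\tag{1.2}
$$
whose Cauchy problem was solved in [KPV].

Let $Q$ be the even positive solution of $Q''+Q^p=Q$ in $H^1$. For $p=5$ and $\max_{|v|=1}F>0$, the sharp Gagliardo–Nirenberg inequality [W] gives
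$$
E(u)\ge\frac12\Big(1-\frac{M(u)^2}{m(F)^2}\Big)\int|u_x|^2,\qquad m(F)=\Big(6\max_{|v|=1}F\Big)^{-1/2}M(Q).
$$
We call $m(F)$ the ground state mass.

### 1.2. On the large data problem

The following results are known for scalar equations.

**Blow up near the soliton** ([M], [MM2], [MMR1]). *An $H^1$ solution of (1.2) with negative energy and mass slightly above $M(Q)$ blows up in finite or infinite time. For data close to $Q$ with enough decay on the right, the time is finite and the rate is $(T-t)^{-1}$.*

Data with slowly decaying tails produce many other rates [MMR3]; see also [MP].

**Scattering** ([D], [ZLL], [S1]). *All $L^2$ solutions of the defocusing version of (1.2) scatter. So do all solutions of (1.2) with mass less than $M(Q)$.*

For defocusing supercritical equations, see [FLPV].

The proof in [M] relies on the Liouville theorem of [MM1], which holds near $Q$. A basic question left open is whether *every* solution with negative energy blows up, whatever its mass. For the Schrödinger flow $iu_t+u_{xx}+\nabla F(u)=0$, with $F$ of degree six and invariant under $v\mapsto e^{i\theta}v$, Glassey's identity [G]
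$$
\frac{d^2}{dt^2}\int x^2|u|^2=16E(u)
$$
answers this question for localized data, for all $N$ and all $F$. No analogue has been found for gKdV.

### 1.3. Rotating waves of negative energy

We show that there can be no analogue of the same generality. A *rotating wave* is a nonzero solution of (1.1) of the form
$$
u(t,x)=e^{it\Omega}\Phi(x-ct),
$$
where $\Omega$ is a real diagonal matrix, and $\Phi$ is smooth and decays exponentially with all its derivatives. Its Sobolev norms are constant and $|u|$ is only translated. Hence it neither blows up nor scatters.

**Theorem 1.1 (Polynomial potentials).** *Let $p=5$ and $N=3$. There is $a_*>0$ such that, for every $a\in[0,a_*)$ and every sufficiently small $\omega>0$, the following holds. There is a real homogeneous polynomial $F$ of degree six on $\mathbb C^3$, invariant under $v\mapsto e^{i\theta}v$, such that the coefficients of $F-|v|^6/6$ are $O(\omega)$ and (1.1) has a rotating wave*
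$$
u(t,x)=e^{i\omega t}\Phi(x-t)\qquad\text{with}\qquad E(u)=-a\omega .
$$
*Moreover, there are unit vectors $e_j$ and points $y_j$ such that*
$$
\Big\|\Phi-\sum_{j=1}^5Q(\cdot-y_j)e_j\Big\|_{H^1}\lesssim\omega|\log\omega|^{1/2},\qquad y_{j+1}-y_j=|\log\omega|+O(1).
$$

For $a>0$, this is a global bounded solution of negative energy. For $a=0$, it is a non-dispersive solution of zero energy which is not a traveling wave.

**Theorem 1.2 (Smooth potentials).** *Let $N=9$ and $\varepsilon>0$. In each of the following cases, there are a potential $F$ and a rotating wave of (1.1) with the stated properties.*

(i) Negative energy near the ground state: *$p=5$, $|6F-1|\le\varepsilon$ on the unit sphere, $E(u)<0$, and $\|\Phi-(Q,0,\dots,0)\|_{H^1}\le\varepsilon$.*

(ii) Failure of scattering: *$p\ge5$ and $\gamma\in\{1,-1\}$ are arbitrary, $|(p+1)F-\gamma|\le\varepsilon$ on the unit sphere, and $\|\Phi\|_{H^1}\le\varepsilon$.*

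(iii) Supercritical powers: *$p>5$ is arbitrary, $F>0$ on the unit sphere, and $E(u)<0$.*

**Comments on Theorems 1.1 and 1.2.**

*1. Scope.* We do not settle the negative energy problem for (1.2), nor for the unperturbed potential $|v|^6/6$. Theorem 1.1 shows that a positive answer for (1.2) cannot follow from the structure that it shares with systems. For the nonlinearity $|u|^4u$ on $\mathbb C^3$, a positive answer cannot come from an argument which tolerates small changes of the coefficients. Note that for $a>0$ the same datum $\Phi$ blows up in finite time under the Schrödinger flow with the same $F$.

*2. On the role of tails.* In [MMR3], a soliton lying on a tail of height $h$ is deformed into $Q+h(1+Y_0)$, where $\int QY_0=-\frac34\int Q$. To first order, this changes its energy by $-\frac h4\int Q$. In that paper the tail is part of the initial data. The idea of Theorem 1.1 is to let five solitons generate these tails for one another.

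*3. On Theorem 1.2.* Part (i) shows that the criterion fails at masses arbitrarily close to $m(F)$, below which negative energy is impossible. Part (ii) shows that neither scattering theorem of Section 1.2 extends to systems. The potentials depend on $\varepsilon$, and their second derivatives are not controlled. There is thus no conflict with perturbative results for a fixed $F$.

*4. Related constructions.* The proof of Theorem 1.1 is a multi-pulse reduction in the spirit of [L]. The waves are embedded solitons in the sense of [YMK], since their frequency belongs to the continuous spectrum. In Theorem 1.2 we build the solution first and read off the potential afterwards. This idea is due to Tao [T2, T3], who used it for supercritical wave and Schrödinger systems. The oscillating corrections follow Nash [N]. For obstructions to localized solutions of scalar equations, see [T1] and [MuP]. A different phenomenon, the failure of strong soliton resolution for (1.2), is the subject of [S2].

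**Notation.** We write $(v,w)=\sum v_k\overline{w_k}$, so that $\langle v,iw\rangle=\operatorname{Im}(v,w)$. The notation $f\lesssim g$ means $f\le Cg$.

### 1.4. Strategy of the proof

(i) *The profile equation.* With $\Phi=W'$, a rotating wave solves
$$
W'''-cW'+i\Omega W+\nabla F(W')=0.\tag{1.3}
$$
For $p=5$, its energy is a multiple of the symplectic area enclosed by the curve $W$.

(ii) *A right-angled pentagon.* If $\Phi$ is a sum of distant solitons with directions $e_j$, then $W$ is close to a closed polygon with sides $e_j\int Q$. The conservation laws require, to leading order,
$$
\langle e_{j+1},e_j\rangle=0,\qquad\langle e_{j+1},ie_j\rangle<0 .
$$
Negative energy requires $\sum_{j<k}\langle e_k,ie_j\rangle>0$. For a closed polygon with three or four sides, this sum equals $\langle e_2,ie_1\rangle$ or $\langle e_2,ie_1\rangle+\langle e_4,ie_3\rangle$, and is negative. With five sides it can be positive. The remaining solvability conditions are met by an $O(\omega)$ change of $F$.

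(iii) *Reading off the potential.* A sufficiently nondegenerate curve $W$ solves (1.3) for some $F$ as soon as two quadratic expressions $J(W)$ and $K(W)$ vanish. Both are additive over the components of $W$. We cancel them by appending small components with high frequencies.

## 2. Flux identities

Fix $c\in\mathbb R$ and a real diagonal matrix $\Omega$, whose entries we call frequencies. For a smooth function $W$, set $\Phi=W'$ and
$$
\begin{gathered}
G=c\Phi-\Phi''-i\Omega W,\qquad\rho=|\Phi|^2,\qquad\kappa=|\Phi'|^2,\qquad A=-\langle i\Omega W,\Phi\rangle,\\
P=\tfrac c2\rho-\tfrac12\kappa+A,\qquad J=\langle\Phi',i\Omega\Phi\rangle+\tfrac12|\Omega W|^2,\\
K=\tfrac{p+3}2\kappa-\tfrac12\rho''-\tfrac{p-1}2c\rho-pA .
\end{gathered}
$$
The six scalar quantities are sums of the contributions of the components of $W$. A component of frequency zero enters only through its derivative. Under the reflection
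$$
\check W(y)=-\overline{W(-y)},
$$
they are evaluated at $-y$, and $G(y)$ becomes $\overline{G(-y)}$.

**Lemma 2.1.** *For any smooth $W$,*
$$
\langle G,\Phi'\rangle=P',\qquad\langle G,i\Omega\Phi\rangle=-J',\qquad\langle G,\Phi\rangle=(p+1)P+K,\tag{2.1}
$$
$$
2pP=3\kappa+c\rho-\rho''-2K.\tag{2.2}
$$

*Proof.* Since $i\Omega$ is antisymmetric, $A'=-\langle i\Omega W,\Phi'\rangle$ and $\langle\Phi',i\Omega\Phi\rangle'=\langle\Phi'',i\Omega\Phi\rangle$. This gives the first two identities. The third follows from $\langle\Phi'',\Phi\rangle=\frac12\rho''-\kappa$. Eliminating $A$ between $P$ and $K$ gives (2.2). ∎

**Lemma 2.2 (Profiles and their energy).** *Let $F$ be invariant under $e^{is\Omega}$ for all $s$. Assume that $G=\nabla F(\Phi)$ on $I$, where $I$ is $\mathbb R$ or a half-line, and that $\Omega W$, $\Phi$, $\Phi'$ decay exponentially at infinity. Then on $I$,*
$$
P=F(\Phi),\qquad J=K=0.
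$$
*If $I=\mathbb R$, then $u=e^{it\Omega}\Phi(x-ct)$ solves (1.1), and*
$$
E(u)=\frac1{2p}\int\big((p-3)\kappa-c\rho\big).\tag{2.3}
$$
*For $p=5$, this equals $\frac14\int A$.*

*Proof.* By (2.1) and the invariance of $F$, the functions $P-F(\Phi)$ and $J$ are constant. They tend to zero at infinity. Euler's relation $\langle\nabla F(v),v\rangle=(p+1)F(v)$ then gives $K=0$.

Next,
$$
u_t=e^{it\Omega}(i\Omega\Phi-c\Phi'),\qquad u_{xx}+\nabla F(u)=e^{it\Omega}(c\Phi-i\Omega W),
$$
so (1.1) holds. Formula (2.3) follows from $E=\int(\frac12\kappa-P)$ and (2.2). For $p=5$, integrating $K=0$ gives $5\int A=\int(4\kappa-2c\rho)=20E$. ∎

## 3. Proof of Theorem 1.1

In this section $p=5$, $c=1$ and $\Omega=\omega\,\mathrm{Id}$. We set $\ell=\int Q$. Since $Q(y)=3^{1/4}\cosh^{-1/2}(2y)$, there is $c_0>0$ such that
$$
Q=c_0e^{-|y|}+O(e^{-5|y|}),\qquad Q'=-c_0\operatorname{sgn}(y)e^{-|y|}+O(e^{-5|y|}).
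$$

### 3.1. The pentagon

Let $\mathbb S$ be the unit sphere of $\mathbb C^3$. For $\mathbf e=(e_1,\dots,e_5)\in\mathbb S^5$, put $\mathcal A(\mathbf e)=\sum_{j<k}\langle e_k,ie_j\rangle$.

**Lemma 3.1.** *There is $\mathcal A_*>0$ such that, for every $\mathcal A_0\in[0,\mathcal A_*)$, some $\mathbf e\in\mathbb S^5$ has the following properties.*

(a) *$\sum e_j=0$ and $\mathcal A(\mathbf e)=\mathcal A_0$. For $1\le j\le4$, $\langle e_{j+1},e_j\rangle=0$ and $\langle e_{j+1},ie_j\rangle<0$.*

(b) *Any three of the $e_j$ are independent over $\mathbb C$, and any four are independent over $\mathbb R$.*

(c) *The map $\mathbb S^5\to\mathbb C^3\times\mathbb R^4\times\mathbb R$ with components $\sum e_j$, $(\langle e_{j+1},e_j\rangle)_{j\le4}$ and $\mathcal A$ is a submersion at $\mathbf e$.*

*Proof.* Let $\zeta=e^{2\pi i/5}$, $s_k=\sin(2\pi k/5)$, $w=(5-\sqrt5)/10$ and $d_*=ws_2/s_1$. Note that $d_*<w<1-w$. For $0\le d\le d_*$, define
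$$
e_j=\Big(\sqrt{\tfrac{1-w+d}2}\;\zeta^{j},\ \sqrt{\tfrac{1-w-d}2}\;\zeta^{-j},\ \sqrt w\;\zeta^{-2j}\Big).
$$
These are unit vectors with zero sum, and
$$
\langle e_{j+1},e_j\rangle=(1-w)\cos\tfrac{2\pi}5+w\cos\tfrac{4\pi}5=0 .
$$
The numbers $\sigma_r=\langle e_{j+r},ie_j\rangle$ do not depend on $j$, and
$$
\sigma_1=ds_1-ws_2,\qquad\sigma_2=ds_2+ws_1,\qquad\sigma_3=-\sigma_2,\qquad\sigma_4=-\sigma_1 .
$$
Therefore
$$
\mathcal A=3\sigma_1+\sigma_2=(3s_1+s_2)d+w(s_1-3s_2).
$$
This is negative at $d=0$. At $d=d_*$ we have $\sigma_1=0$, so $\mathcal A=\sigma_2>0$; call this value $\mathcal A_*$. The value $\mathcal A_0$ is attained at some $d\in(0,d_*)$, where $\sigma_1<0$. This proves (a).

Up to permuting and rescaling the coordinates, $\zeta^je_j$ is the Vandermonde vector $(1,\zeta^{2j},\zeta^{4j})$. This proves the first claim in (b). If $\sum\lambda_je_j=0$ with real $\lambda_j$, then $\sum\lambda_j\zeta^{kj}=0$ for $k=\pm1,\pm2$. All the $\lambda_j$ are then equal, which proves the second claim.

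Varying $d$ changes $\mathcal A$ with nonzero derivative and fixes the other components in (c). It therefore suffices to treat these other components. A covector annihilating the range of their differential yields $z\in\mathbb C^3$ and real numbers $\tau_j,\lambda_j$, with $\tau_0=\tau_5=0$, such that
$$
z+\tau_je_{j+1}+\tau_{j-1}e_{j-1}=\lambda_je_j,\qquad1\le j\le5 .
$$
The equations $j=1$ and $j=5$ give a real relation between $e_1,e_2,e_4,e_5$. By (b), $z=0$ and $\tau_1=\tau_4=0$. The equations $j=2$ and $j=4$ then give $\tau_2=\tau_3=0$. ∎

Set $a_*=\ell^2\mathcal A_*/4$ and fix $a\in[0,a_*)$. Let $\mathbf e^0$ be given by Lemma 3.1 with $\mathcal A_0=4a/\ell^2$. By (a) and (b), the relations
$$
t^0_j\,\langle e^0_{j+1},ie^0_j\rangle+\frac{\ell^2}2\Big|\sum_{k\le j}e^0_k\Big|^2=0,\qquad1\le j\le4,\tag{3.1}
$$
define positive numbers $t_j^0$.

From now on, $(\mathbf e,\mathbf t)$ ranges over a small compact neighborhood $\mathcal U$ of $(\mathbf e^0,\mathbf t^0)$ in $\mathbb S^5\times(0,\infty)^4$. All estimates are uniform on $\mathcal U$, and $o(1)$ refers to $\omega\to0$.

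### 3.2. The potentials and the ansatz

For each $j$, split the four vectors $e_k$, $k\ne j$, into two fixed pairs. By Lemma 3.1 (b), there are unique complex linear forms $\lambda_j,\tilde\lambda_j$ which equal $1$ at $e_j$ and vanish on the first and the second pair respectively. For $b\in\mathbb C^3$ with $(b,e_j)=0$, put
$$
F_{j,b}(v)=|\lambda_j(v)|^2\,|\tilde\lambda_j(v)|^2\,\operatorname{Re}\big[(v,b)\overline{(v,e_j)}\big].
$$
This is a phase invariant homogeneous polynomial of degree six. It is real linear in $b$ and continuous in $\mathbf e$, and
$$
\nabla F_{j,b}(e_j)=b,\qquad\nabla F_{j,b}(e_k)=0\quad(k\ne j).\tag{3.2}
$$

Define points $0=y_1<\dots<y_5$ by
$$
2c_0^2\,e^{-(y_{j+1}-y_j)}=\omega t_j ,\tag{3.3}
$$
and set
$$
Q_j=Q(\cdot-y_j),\qquad S=\sum_jQ_je_j .
$$
We use the norm
$$
\|f\|=\sup\frac{|f|}{m},\qquad m(y)=e^{-\frac12\operatorname{dist}(y,[y_1,y_5])}.
$$
Then
$$
Q_j\lesssim m,\qquad Q_jQ_k\lesssim\omega\quad(j\ne k).\tag{3.4}
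$$

Let $\chi$ be a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
$$
\mathcal If(y)=\int_{-\infty}^yf-\chi(y-y_5)\int_{\mathbb R}f .
$$
If $\int f=0$, this is the decaying primitive of $f$. In all cases,
$$
\|\mathcal If\|\lesssim|\log\omega|\,\|f\|,\qquad\|\mathcal IS\|\lesssim1.\tag{3.5}
$$

The differential of $\mathcal N(v)=|v|^4v$ at $Q_je_j$ is $V_j\phi=Q_j^4(\phi+4\langle\phi,e_j\rangle e_j)$.

**Lemma 3.2 (Inversion up to multipliers).** *For small $\omega$, there is a linear map $g\mapsto(\phi,\beta,n)$, defined on continuous functions with $\|g\|<\infty$ and depending continuously on $(\mathbf e,\mathbf t)$, such that $\beta\in\mathbb R^5$, $n_j\in\mathbb C^3$, $\langle n_j,e_j\rangle=0$, and*
$$
\phi''-\phi+\sum_jV_j\phi+\sum_jQ_j^4\big(\beta_jQ_j'e_j+Q_jn_j\big)=g,\tag{3.6}
$$
$$
\|\phi\|+\|\phi'\|+|\beta|+|n|\lesssim\|g\|.
$$

The proof is given in Appendix A.

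### 3.3. Solving the equation up to ten multipliers

Decompose $n_j=\tilde\beta_j\,ie_j+b_j$, with $\tilde\beta_j\in\mathbb R$ and $(b_j,e_j)=0$. The vectors $b_j$ go into the potential, and the other multipliers remain as an error:
$$
F(v)=\frac{|v|^6}6+\sum_jF_{j,b_j}(v),\qquad Z=\sum_jQ_j^4\big(\beta_jQ_j'+i\tilde\beta_jQ_j\big)e_j .
$$

**Proposition 3.3.** *For small $\omega$, there is $(\phi,\beta,n)$, dep, continuous in $(\mathbf e,\mathbf t)\in\mathcal U$, such that*
$$
\|\phi\|+\|\phi'\|+|\beta|+|n|\lesssim\omega,\tag{3.7}
$$
*and $\Phi=S+\phi$ satisfies*
$$
\Phi''-\Phi+i\omega\,\mathcal I\Phi+\nabla F(\Phi)+Z=0.\tag{3.8}
$$

*Proof.* Equation (3.8) is (3.6) with $g=-\mathcal E-\mathcal R(\phi,n)$, where
$$
\mathcal E=\mathcal N(S)-\sum_jQ_j^5e_j+i\omega\,\mathcal IS,
$$
$$
\mathcal R=\mathcal N(S+\phi)-\mathcal N(S)-\sum_jV_j\phi+i\omega\,\mathcal I\phi+\sum_j\big(\nabla F_{j,b_j}(S+\phi)-Q_j^5b_j\big).
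$$
Expand the quintic maps $\mathcal N$ and $\nabla F_{j,b}$ at $S$. Every mixed monomial contains a factor $Q_jQ_k$ with $j\ne k$. Hence (3.2), (3.4) and (3.5) give
$$
\|\mathcal E\|\lesssim\omega,\qquad\Big|D\mathcal N(S)-\sum_jV_j\Big|\lesssim\omega,\qquad\|\nabla F_{j,b}(S)-Q_j^5b\|\lesssim\omega|b|.
$$
Moreover $\mathcal R(0,0)=0$. On the ball $\|\phi\|+|n|\le R\omega$, the map $\mathcal R$ is therefore Lipschitz with constant at most $C_R\,\omega|\log\omega|$. Lemma 3.2 and the contraction principle with parameters conclude the proof, for $R$ large and then $\omega$ small. ∎

### 3.4. Choice of the parameters by a topological argument

**Step 1. The reduced map.** Set $W=\mathcal I\Phi$ and $x_j=\frac12(y_j+y_{j+1})$ for $1\le j\le4$. Define $P$ and $J$ from $W,\Phi,\Phi'$ by the formulas of Section 2, and let
$$
\mathcal B=\iint_{y'<y}\langle\Phi(y),i\Phi(y')\rangle\,dy'\,dy .
$$
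Consider the continuous map
$$
\mathcal M_\omega(\mathbf e,\mathbf t)=\Big(\int\Phi,\ \ \Big(\frac{(P-F(\Phi))(x_j)}{\omega}\Big)_{j\le4},\ \ \Big(\frac{J(x_j)}{\omega^2}\Big)_{j\le4},\ \ \mathcal B\Big).
$$

By (3.7), $\|\phi\|_{L^1}\lesssim\omega|\log\omega|$. Hence
$$
\int\Phi=\ell\sum_je_j+o(1),\qquad\mathcal B=\ell^2\mathcal A(\mathbf e)+o(1),\qquad W(x_j)=\ell\sum_{k\le j}e_k+o(1).
$$
By (3.3) and (3.7),
$$
\Phi(x_j)=\sqrt{\tfrac{\omega t_j}2}\,(e_{j+1}+e_j)+O(\omega),\qquad\Phi'(x_j)=\sqrt{\tfrac{\omega t_j}2}\,(e_{j+1}-e_j)+O(\omega).
$$
In particular, $A(x_j)=O(\omega^{3/2})$ and $F(\Phi(x_j))=O(\omega^3)$. It follows that $\mathcal M_\omega$ converges uniformly on $\mathcal U$ to
$$
\mathcal M_0=\Big(\ell\sum_je_j,\ \ \big(t_j\langle e_{j+1},e_j\rangle\big)_j,\ \ \Big(t_j\langle e_{j+1},ie_j\rangle+\frac{\ell^2}2\Big|\sum_{k\le j}e_k\Big|^2\Big)_j,\ \ \ell^2\mathcal A(\mathbf e)\Big).
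$$

By Lemma 3.1 (a) and (3.1), $\mathcal M_0(\mathbf e^0,\mathbf t^0)=(0,0,0,4a)$. At this point, the derivative in $\mathbf t$ acts only on the third block, and it does so invertibly. Together with Lemma 3.1 (c), this shows that $\mathcal M_0$ is a submersion there.

Choose a small closed disk through $(\mathbf e^0,\mathbf t^0)$ on which $\mathcal M_0$ is a diffeomorphism onto a neighborhood of $(0,0,0,4a)$. By the stability of the Brouwer degree, for every small $\omega$ there is $(\mathbf e,\mathbf t)$ with
$$
\mathcal M_\omega(\mathbf e,\mathbf t)=(0,0,0,4a).\tag{3.9}
$$
We fix these parameters.

**Step 2. The multipliers vanish.** Since $\int\Phi=0$, we have $W'=\Phi$, and (3.8) reads $G=\nabla F(\Phi)+Z$. By (2.1) and the phase invariance of $F$,
$$
\big(P-F(\Phi)\big)'=\langle Z,\Phi'\rangle,\qquad J'=-\omega\langle Z,i\Phi\rangle .
$$
The functions $P-F(\Phi)$ and $J$ vanish at $x_1,\dots,x_4$ by (3.9). They also vanish at $x_0=-\infty$ and $x_5=+\infty$. Thus, for $1\le j\le5$,
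$$
\int_{x_{j-1}}^{x_j}\langle Z,\Phi'\rangle=\int_{x_{j-1}}^{x_j}\langle Z,i\Phi\rangle=0 .
$$
Using $\Phi=S+\phi$ and (3.7), these relations become
$$
\beta_j\int Q^4(Q')^2=o(1)\,(|\beta|+|\tilde\beta|),\qquad\tilde\beta_j\int Q^6=o(1)\,(|\beta|+|\tilde\beta|).
$$
Hence $Z=0$.

**Step 3. Conclusion.** We now have $G=\nabla F(\Phi)$. The functions $W,\Phi,\Phi'$ decay exponentially, and by the equation so do all their derivatives. By Lemma 2.2, $e^{i\omega t}\Phi(x-t)$ is a rotating wave, with
$$
E=\frac14\int A=-\frac\omega4\,\mathcal B=-a\omega .
$$
The bounds on $F$, $\Phi$ and $y_j$ follow from (3.7) and (3.3). This proves Theorem 1.1. ∎

## 4. Proof of Theorem 1.2

### 4.1. A realization principle

We say that $(c,\nu)$ is *admissible* if
$$
c=\alpha^2-3\xi^2,\qquad\nu=2\xi(\alpha^2+\xi^2)\qquad\text{for some }\alpha>0,\ \xi\ge0 .
$$
The roots of $\mu^3-c\mu+i\nu$ are then $\pm\alpha-i\xi$ and $2i\xi$. For fixed $c$, we have $\nu=2\xi(c+4\xi^2)$, which increases to infinity with $\xi$. So every larger frequency is also admissible, with a larger value of $\alpha$.

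The next result says that, in a compact region, the mass flux relation (2.2) is the only constraint on a profile.

**Proposition 4.1.** *Let $(c,\nu)$ be admissible and $\gamma\in\mathbb R$. Let $W_0:\mathbb R\to\mathbb C$ be a smooth function, taken with frequency $\nu$, such that:*

- *$\Phi_0=W_0'$ never vanishes, and $|\Phi_0|'/|\Phi_0|\to\mp\alpha$ as $y\to\pm\infty$;*
- *$\nu W_0$ and $\Phi_0$ decay exponentially with all their derivatives;*
- *$G(W_0)=\gamma|\Phi_0|^{p-1}\Phi_0$ for large $|y|$.*

*Define*
$$
\gamma_0=\frac{p+1}{2p}\;\frac{3|\Phi_0'|^2+c|\Phi_0|^2-(|\Phi_0|^2)''}{|\Phi_0|^{p+1}} .
$$
*Then, for every $\varepsilon>0$, there are a potential $F$ on $\mathbb C^9$ and a rotating wave of speed $c$ satisfying (2.3), such that*
$$
\|\Phi-(\Phi_0,0,\dots,0)\|_{H^1}\le\varepsilon,
$$
$$
\inf\gamma_0-\varepsilon\le(p+1)F\le\sup\gamma_0+\varepsilon\quad\text{on the unit sphere}.
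$$

By Lemma 2.2 and (2.2), we have $\gamma_0=\gamma$ and $J(W_0)=K(W_0)=0$ for large $|y|$.

### 4.2. Proof of Proposition 4.1

Let $\omega=\nu$ if $\nu>0$, and $\omega=1$ if $\nu=0$. All frequencies below are integer multiples of $\omega$. Let $(\alpha_1,\xi_1)$ correspond to $\nu_1=\nu+\omega$, so that $\alpha_1>\alpha$, and put $\mu_1=-\alpha_1-i\xi_1$.

Fix $L\ge3$ such that, for $|y|\ge L$, $W_0$ solves its equation and $e^{-\alpha_1|y|}/|\Phi_0|$ has a negative derivative with respect to $|y|$. Let $I_j=(-L-j,L+j)$. For $1\le j\le4$, choose an even smooth function $\chi_j$ which is positive on $I_j$, zero outside $I_j$, and equal to $1$ on $I_{j-1}$.

**Step 1. The outer layer.** Consider two components of frequency zero, whose derivatives are
$$
z=(\chi_4e^{iy},\ y\chi_4).
$$
Their contribution $K_z$ to $K$ is even and supported in $\overline{I_4}$. They do not contribute to $J$. For $\eta>0$, put
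$$
\mathsf K=-\eta^2K_z,\qquad\mathsf J=-\tfrac12\eta^2\chi_3^2 .
$$
For a scalar function of frequency $\nu_1$, consider the third order differential equation
$$
G=\frac{(p+1)P+\mathsf K}{\rho}\,\Phi-\frac{\mathsf J'}{\nu_1\rho}\,i\Phi .\tag{4.1}
$$
It is regular as long as $\Phi\ne0$. When $\mathsf K=\mathsf J=0$, it has the solution $e^{\mu_1y}$, for which $G$, $P$ and $J$ vanish.

By continuous dependence, we can fix $\eta>0$ so small that the solution equal to $e^{\mu_1y}$ on $[L+4,\infty)$ exists on $[-2,\infty)$, with $\Phi\ne0$. By (2.1), it satisfies $K=\mathsf K$ and $J=\mathsf J$.

Multiply this solution by a smooth function equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$, and call the result $W_+$. Let $W_-=\check W_+$. The derivatives $\Phi_+$ and $\Phi_-$ have no common zero.

Let $\delta>0$ be small and $\sigma=\delta\eta$. Form the five-component configuration made of $W_0$, $\delta W_+$, $\delta W_-$, and the two components with derivatives $\sigma z$. By construction,
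$$
K=K_1,\qquad J=-\tfrac12\sigma^2\chi_3^2+J_1,
$$
where $K_1$ and $J_1$ are smooth and supported in $\overline{I_0}$.

**Step 2. Cancellation of $J$ and $K$.** For a component $ge^{iky}$ of frequency $\nu'$, with $g$ real, direct computation gives
$$
\begin{gathered}
\rho=(g')^2+k^2g^2,\qquad\kappa=(g''-k^2g)^2+4k^2(g')^2,\qquad A=-\nu'kg^2,\\
J=\nu'\Big[\big(k^3+\tfrac{\nu'}2\big)g^2+k\big(2(g')^2-gg''\big)\Big].
\end{gathered}\tag{4.2}
$$
We append four such components. With $\delta$ fixed, the large parameters $\nu_2$, $B$, $\Lambda$, $\nu_3$ are chosen in this order.

(a) Let $g_\pm=\frac12(\chi_1\pm K_1/p)$, so that $g_+^2-g_-^2=K_1/p$. Append $\nu_2^{-1/2}g_+e^{-iy}$ and $\nu_2^{-1/2}g_-e^{iy}$, both of frequency $\nu_2$. They contribute exactly $K_1/p$ to $A$, and $O(\nu_2^{-1})$ to $\rho$, $\rho''$ and $\kappa$. Now
$$
K=O(\nu_2^{-1}),\qquad J=-\tfrac12\sigma^2\chi_3^2+J_2,
$$
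with $K$ and $J_2$ supported in $\overline{I_1}$.

(b) Choose $B$ with $B^2\ge2\sup|J_2|$. Append $B\Lambda^{-3}\chi_2e^{-i\Lambda y}$, of frequency $\Lambda^3$. It contributes $O(\Lambda^{-2})$ to $\rho$, $\rho''$, $\kappa$ and $A$, and
$$
-\tfrac12B^2\chi_2^2+O(\Lambda^{-2})
$$
to $J$. All these contributions are supported in $\overline{I_2}$, where $\chi_3=1$. For large $\Lambda$, the total $J$ is therefore negative on $I_3$, and equal to $-\frac12\sigma^2\chi_3^2$ outside $I_2$. Thus $J=-\frac12g^2$ for a smooth real function $g$ supported in $\overline{I_3}$.

(c) Append the real function $g/\nu_3$, of frequency $\nu_3$. It contributes exactly $\frac12g^2$ to $J$, nothing to $A$, and $O(\nu_3^{-2})$ to $\rho$, $\rho''$ and $\kappa$. Now $J=0$.

The remaining value $\tilde K$ of $K$ is supported in $\overline{I_3}$, where $\chi_4=1$. We choose the parameters so that $|\tilde K|\le\sigma^2$. Finally, we replace $\sigma\chi_4e^{iy}$ by $\sigma\chi_4e^{i\theta(y)}$, where
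$$
\theta'=\Big(1-\frac{2\tilde K}{(p+3)\sigma^2}\Big)^{1/2}.
$$
This changes $K$ by $-\tilde K$ and does not change $J$.

We have obtained $W:\mathbb R\to\mathbb C^9$ with
$$
J=K=0\quad\text{on }\mathbb R .
$$
Write $\Phi=(\Phi_0,\Psi)$. Taking the large parameters large enough, we also have
$$
|\Psi|^2+\big|(|\Psi|^2)''\big|+|\Psi'|^2\le C\delta^2e^{-2\alpha_1|y|},\tag{4.3}
$$
with $C$ independent of $\delta$.

**Step 3. The directions form an embedded surface.** Let $\mathbb S$ now be the unit sphere of $\mathbb C^9$. Denote the first five coordinates of $v$ by $v_0,v_+,v_-,z_1,z_2$, and set
$$
\Theta(s,y)=\frac{e^{is\Omega}\Phi(y)}{|\Phi(y)|},\qquad(s,y)\in\big(\mathbb R/\tfrac{2\pi}\omega\mathbb Z\big)\times\mathbb R .
$$
We recover $(s,y)$ from $v=\Theta(s,y)$ as follows.

- If $z_1\ne0$, then $y\in I_4$ and $y=z_2/|z_1|$.
- If $z_1=0$, then $|y|\ge L+4$. Exactly one of $v_\pm$ is nonzero, and this gives the sign of $y$. The ratio $|v_\pm|/|v_0|$ is a positive constant times $e^{-\alpha_1|y|}/|\Phi_0(y)|$. It determines $y$, and its derivative in $y$ is nonzero.
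- Once $y$ is known, $s$ is determined by $v_\pm/v_0=\delta e^{i\omega s}\Phi_\pm(y)/\Phi_0(y)$, since one of $\Phi_\pm(y)$ is nonzero.

Thus $\Theta$ is an injective immersion. As $|y|\to\infty$, it approaches the circle $\{|v_0|=1\}$, which it never meets. Its image $\Sigma$ is therefore an embedded surface, closed in the complement of that circle.

**Step 4. Definition of the potential.** Fix $\varepsilon'>0$ small; the parameter $\delta$ is taken small in terms of $\varepsilon'$. Choose a smooth homogeneous potential $F_*$, depending only on $|v_0|$ and $|v|$, such that
$$
|(p+1)F_*-\gamma|\le\varepsilon'\ \text{ on }\mathbb S,\qquad F_*(v)=\frac{\gamma}{p+1}|v_0|^{p+1}\ \text{ when }\frac{|v_0|}{|v|}\text{ is close to }1.
$$
By (4.3), the last formula holds near every point $\Phi(y)$ if $\delta$ is small. Hence
$$
H=G-\nabla F_*(\Phi),\qquad h=P-F_*(\Phi)
$$
vanish outside $I_4$. Since $J=K=0$, (2.1) gives
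$$
\langle H,\Phi\rangle=(p+1)h,\qquad\langle H,\Phi'\rangle=h',\qquad\langle H,i\Omega\Phi\rangle=0.\tag{4.4}
$$

At the point $\Theta(s,y)$, let $f=h/|\Phi|^{p+1}$. Let $\mathbf n$ be the component of $|\Phi|^{-p}e^{is\Omega}H$ which is tangent to $\mathbb S$ and normal to $\Sigma$. Both $f$ and $\mathbf n$ are smooth and compactly supported on $\Sigma$.

Use normal coordinates $(q,\mathbf v)$ in a thin tubular neighborhood in $\mathbb S$, with $q\in\Sigma$ and $\mathbf v$ normal to $\Sigma$ at $q$. Set
$$
F_1=\vartheta(|\mathbf v|/r)\,\big(f(q)+\langle\mathbf n(q),\mathbf v\rangle\big).
$$
Here $0\le\vartheta\le1$ is smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and $r$ is small. Extend $F_1$ by zero to $\mathbb S$, and then homogeneously with degree $p+1$.

We have $F_1(e^{is\Omega}\Phi(y))=h(y)$. Differentiate this identity in $s$ and $y$, and use Euler's relation. By (4.4), the vectors $\nabla F_1(e^{is\Omega}\Phi)$ and $e^{is\Omega}H$ have the same components along the tangent space of the cone over $\Sigma$. Their normal components agree by the choice of $\mathbf n$. Therefore $F=F_*+F_1$ satisfies
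$$
\nabla F(e^{is\Omega}\Phi)=e^{is\Omega}G .
$$
Averaging $F$ over the circle action $e^{is\Omega}$ preserves this identity and makes $F$ invariant. Lemma 2.2 then provides the rotating wave.

The $H^1$ bound follows from (4.3). By (2.2) and (4.3),
$$
(p+1)f=\gamma_0-\gamma+O(\varepsilon'+\delta^2)
$$
uniformly on $\Sigma$. On $\mathbb S$, the function $F_1$ lies between $\inf f-Cr$ and $\sup f+Cr$, because $\inf f\le0\le\sup f$. Taking $\varepsilon'$, then $\delta$, and finally $r$ small gives the required bounds on $F$. They are preserved by the averaging. ∎

### 4.3. Conclusion of the proof

**Proof of (i).** Take $p=5$, $c=\gamma=1$, $\nu=0$ and $\Phi_0=Q+\eta\varphi$, where $\varphi\in C_c^\infty(\mathbb R)$ is real and $\int(2Q''+Q)\varphi>0$. For small $\eta>0$, Proposition 4.1 applies, and $\gamma_0=1+O(\eta)$ uniformly. Since $2\int(Q')^2=\int Q^2$,
$$
\int\big(2(\Phi_0')^2-\Phi_0^2\big)=-2\eta\int(2Q''+Q)\varphi+O(\eta^2)<0 .
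$$
Fix $\eta$ small, and apply the proposition with an accuracy much smaller than $\eta$. By (2.3), the energy is negative.

**Proof of (iii).** Take $c=\gamma=1$ and $\nu=0$. Flatten the top of $Q$ inside an interval where $Q''<0$. We do this so that the new function is smooth, even, positive, concave on that interval and constant near $0$. Then insert a constant piece of length $2\lambda$ at the origin, and call the result $\Phi_0$.

Outside the modified region, $\gamma_0=1$. Inside it, the numerator of $\gamma_0$ is
$$
(\Phi_0')^2+\Phi_0^2-2\Phi_0\Phi_0''>0 .
$$
So $\inf\gamma_0>0$. Moreover $\int\big((p-3)(\Phi_0')^2-\Phi_0^2\big)\to-\infty$ as $\lambda\to\infty$. Proposition 4.1 and (2.3) give the result.

**Proof of (ii).** Take $\alpha=1$ and $\xi=2$, that is, $c=-11$ and $\nu=20$. Put $\mu=-1-2i$. We first work with a small real coefficient $\gamma\neq0$, and rescale at the end.

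**Lemma 4.2 (Nonlinear tails).** *For small $|\gamma|$, the equation $G=\gamma|\Phi|^{p-1}\Phi$ has a scalar solution $W^\gamma$ on $[0,\infty)$ such that*
$$
\big|\partial_y^k\big(W^\gamma-\mu^{-1}e^{\mu y}\big)\big|\lesssim_k|\gamma|\,e^{-py}\qquad\text{for all }k\ge0 .
$$

The proof is given in Appendix B.

Choose a smooth function $\varphi_0$ on $[0,\infty)$ which is constant on $[0,1]$, equals $y$ for $y\ge3$, and satisfies $0\le\varphi_0''\le1$. By Lemma 4.2, there is a smooth $\varphi$ such that
$$
\varphi=\varphi_0\ \text{ on }[0,3],\qquad\varphi=-\log|\Phi^\gamma|\ \text{ on }[4,\infty),\qquad\|\varphi-\varphi_0\|_{C^2}\lesssim|\gamma| .
$$
For a profile $\tilde\Phi=e^{-\varphi+i\theta}$, the condition $\gamma_0\equiv\gamma$ reads
$$
3(\theta')^2=11+(\varphi')^2-2\varphi''+\frac{2p}{p+1}\,\gamma\,e^{-(p-1)\varphi}.\tag{4.5}
$$
The right-hand side is at least $8$ for small $|\gamma|$. Define $\theta$ by (4.5), with $\theta'<0$ and $\theta(0)=0$.

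By Lemma 2.2 and (2.2), the phase of $\Phi^\gamma$ also satisfies (4.5) on $[4,\infty)$. Its derivative is $-2+O(\gamma)<0$. Hence $\tilde\Phi$ is a unimodular multiple of $\Phi^\gamma$ on that half-line. On $[0,1]$ we have $\tilde\Phi=R_0e^{-i\theta_0y}$, with constants $R_0>0$ and $\theta_0>1$.

For $\lambda\ge0$, define
$$
\Phi_0(y)=\begin{cases}R_0e^{-i\theta_0y},&0\le y\le\lambda,\\ e^{-i\theta_0\lambda}\,\tilde\Phi(y-\lambda),&y\ge\lambda,\end{cases}\qquad\Phi_0(-y)=\overline{\Phi_0(y)} .
$$
This function is smooth and never vanishes, and $\gamma_0\equiv\gamma$. Its integral is
$$
\int\Phi_0=2\operatorname{Re}\Big[e^{-i\theta_0\lambda}\Big(\int_0^\infty\tilde\Phi+\frac{iR_0}{\theta_0}\Big)\Big],
$$
which vanishes for some $\lambda\in[0,\pi/\theta_0]$.

For this $\lambda$, the function $W_0(y)=-\int_y^\infty\Phi_0$ satisfies $\check W_0=W_0$. For large $y$, it is a unimodular multiple of $W^\gamma(y-\lambda)$. All the hypotheses of Proposition 4.1 therefore hold, and $\|\Phi_0\|_{H^1}$ is bounded uniformly in $\gamma$.

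Apply the proposition with accuracy $\varepsilon|\gamma|$, and let $F$ and $u$ be the resulting potential and wave. Then $|\gamma|^{1/(p-1)}u$ is a rotating wave for the potential $F/|\gamma|$, which satisfies
$$
\Big|(p+1)\frac F{|\gamma|}-\operatorname{sgn}\gamma\Big|\le\varepsilon\quad\text{on the unit sphere}.
$$
The $H^1$ norm of this wave tends to zero with $\gamma$. This proves (ii), and completes the proof of Theorem 1.2. ∎

## Appendix A. Proof of Lemma 3.2

**Step 1. One soliton.** Let $(\mathcal L,Y)$ be one of the pairs
$$
(\partial_y^2-1+5Q^4,\ Q'),\qquad(\partial_y^2-1+Q^4,\ Q).
$$
In both cases $\mathcal LY=0$. Let $\tilde Y$ be a second solution, with $Y'\tilde Y-Y\tilde Y'=1$. Then $|\tilde Y|+|\tilde Y'|\lesssim e^{|y|}$.

Given a continuous $g$ with $|g|\le e^{-|y|/2}$, put
$$
\beta=\frac{\int gY}{\int Q^4Y^2},\qquad\tilde g=g-\beta Q^4Y,\qquad\phi(y)=Y(y)\int_0^y\tilde Y\tilde g+\tilde Y(y)\int_y^\infty Y\tilde g .
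$$
Then $\mathcal L\phi+\beta Q^4Y=g$. Since $\int Y\tilde g=0$, we have $|\phi|+|\phi'|\lesssim e^{-|y|/2}$ on both half-lines.

Apply the first case along $e_j$, and the second along the real orthogonal complement of $e_j$. For $|g|\le e^{-|y-y_j|/2}$, we obtain a solution, linear in $g$, of
$$
\phi_j''-\phi_j+V_j\phi_j+Q_j^4\big(\beta_jQ_j'e_j+Q_jn_j\big)=g,
$$
with $\langle n_j,e_j\rangle=0$, $|\beta_j|+|n_j|\lesssim1$ and $|\phi_j|+|\phi_j'|\lesssim e^{-|y-y_j|/2}$.

**Step 2. Five solitons.** Let $\|g\|\le1$ and $\phi_0=-\frac12e^{-|\cdot|}*g$. Then $\phi_0''-\phi_0=g$. Since $\log m$ is Lipschitz with constant $\frac12$, we have $\|\phi_0\|+\|\phi_0'\|\lesssim1$.

For each $j$, apply Step 1 with right-hand side $-V_j\phi_0$. The sum $\phi=\phi_0+\sum_j\phi_j$ solves (3.6) up to the error $\sum_{j\ne k}V_k\phi_j$. This error is bounded by
$$
C\sum_{j\ne k}e^{-4|y-y_k|}e^{-|y-y_j|/2}\lesssim\omega^{1/2}m(y).
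$$
A Neumann series removes it when $\omega$ is small.

For fixed $\omega$, the weights $m$ corresponding to different $\mathbf t$ are equivalent. The operators above are given by explicit integrals which depend continuously on $(\mathbf e,\mathbf t)$, and so does the sum of the series. ∎

## Appendix B. Proof of Lemma 4.2

Let $k_0$ be the solution of $k_0'''-ck_0'+i\nu k_0=0$ with $k_0(0)=k_0'(0)=0$ and $k_0''(0)=1$. The characteristic roots are $\pm1-2i$ and $4i$. Hence each derivative of $k_0$ is $O(e^{|y|})$.

We solve
$$
W(y)=\mu^{-1}e^{\mu y}+\gamma\int_y^\infty k_0(y-y')\,\big(|W'|^{p-1}W'\big)(y')\,dy' .
$$
Differentiating once gives a closed equation for $W'$. For small $|\gamma|$, it defines a contraction of the ball $\sup_{y\ge0}e^y|W'|\le2$, because
$$
\int_y^\infty e^{y'-y}e^{-py'}\,dy'\lesssim e^{-py}.
$$
The fixed point satisfies $W'''-cW'+i\nu W=-\gamma|W'|^{p-1}W'$, and it obeys the stated bounds for $k\le2$. In particular, $|W'|$ is comparable to $e^{-y}$. The bounds for $k\ge3$ follow by induction on differentiating the equation. ∎
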